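\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}^2}
\def\cone{\mathcal{C}}
\def\U{\mathcal{U}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\Reg}{Reg}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Determining an obstacle from its total cross section]{Determining a Sound-Soft Obstacle in Three Dimensions\\ from its Total Scattering Cross Section}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the recovery of a sound-soft obstacle in $\R^3$ from the total power that it scatters out of a plane wave, known on an arbitrary open set of frequencies and incident directions. We prove that these data determine a generic smooth obstacle among all Lipschitz obstacles, up to a translation and a point reflection. They also determine every centrally symmetric obstacle within the symmetric class, and no obstacle can be deformed without changing them, except by translations. In particular, an obstacle whose cross section does not depend on the direction is a ball. No convexity, connectedness or reference scatterer is needed. Uniqueness for every obstacle, without exceptions, remains open.
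\end{abstract}

\maketitle

\section{Introduction}

Let $K\subseteq\R^3$ be an \emph{obstacle}, by which we mean the closure of a nonempty bounded open set with Lipschitz boundary such that $\R^3\setminus K$ is connected. The set $K$ itself may have several components. For $k>0$ and $\omega\in\Sph$, consider the scattering problem
\begin{equation}\label{eq:helm}
(\Delta+k^2)u=0\quad\text{in }\R^3\setminus K,\qquad u=0\quad\text{on }\partial K,
\end{equation}
where $u-e^{ik\omega\cdot x}$ satisfies the Sommerfeld radiation condition. Its unique solution has the expansion
\[
u(r\theta)=e^{ikr\omega\cdot\theta}+\frac{e^{ikr}}{r}A_K(k,\theta,\omega)+O(r^{-2}),\qquad r\to\infty,\quad\theta\in\Sph,
\]
and the \emph{total scattering cross section} of $K$ is
\begin{equation}\label{eq:sigma}
\sigma_K(k,\omega)=\int_{\Sph}|A_K(k,\theta,\omega)|^2\,d\theta.
\end{equation}
This is the power removed from the incident wave, which is what an extinction experiment measures. We ask whether $\sigma_K$ determines $K$.

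Two ambiguities cannot be avoided. A translation of $K$ multiplies $A_K$ by a unimodular factor. Moreover, the optical theorem $\sigma_K(k,\omega)=\frac{4\pi}{k}\operatorname{Im}A_K(k,\omega,\omega)$ and reciprocity give $\sigma_K(k,-\omega)=\sigma_K(k,\omega)$. Hence
\[
\sigma_{K+a}=\sigma_{-K}=\sigma_K,\qquad a\in\R^3.
\]

It is classical that the full amplitude $A_K$ determines $K$; we refer to \cite{ColtonKress} for this and for the facts used above. The problem with data $|A_K|$ is harder \cite{KressRundell}. Uniqueness holds for smooth strictly convex obstacles, up to a translation, by a high-frequency argument \cite{Majda}. For general shapes it has been obtained by enriching the experiment with superpositions of plane waves or with a known reference scatterer \cite{XuZhangZhang,JiLiuZhang}. The cross section \eqref{eq:sigma} is an average of $|A_K|^2$, so that the direction of observation is lost together with the phase. Imaging from extinguished power was proposed in \cite{CarneyWolfAgarwal} for weak scatterers, again by means of two interfering waves; see \cite{SchotlandYu} for a recent development.

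To our knowledge, the available uniqueness results for $\sigma_K$ itself come from the limit $k\to\infty$. For a smooth strictly convex obstacle, $\sigma_K(k,\omega)$ tends to twice the area of the shadow of $K$ on $\omega^\perp$ \cite{MajdaTaylor,Melrose}. Shadow areas determine centrally symmetric convex bodies, by Aleksandrov's projection theorem. Outside this class they fail: every smooth strictly convex body shares them with an infinite-dimensional family of other bodies, and Blaschke found a nonspherical body for which they do not depend on $\omega$ \cite[Section~3.3]{Gardner}.

We show that much more survives at finite frequency. A generic smooth obstacle is determined by its cross section, up to the two ambiguities above. Aleksandrov's theorem holds for waves without convexity, and the deformations allowed by geometrical optics all disappear.

The proofs let $k\to0$ while $\omega$ tends to infinity on the complex sphere, in such a way that $k\omega$ converges to a null vector $\xi\in\C^3$. The incident wave then becomes one of Calder\'on's harmonic exponentials \cite{Calderon}, and the cross section converges to $\frac1{4\pi}\hat\mu_K(\xi)\hat\mu_K(-\xi)$, where $\mu_K$ is the equilibrium measure of $K$. What remains is a phase retrieval problem on the null cone. Several ingredients are borrowed. Continuation to complex directions is a standard tool in fixed-energy inverse scattering, see e.g.\ \cite{Novikov}, and the value at $\xi=0$ is the classical low-frequency limit \cite{DassiosKleinman}. The description of phase ambiguities by reflections of zeros, and their removal by irreducibility in several variables, come from Fourier phase retrieval \cite{Walther,BruckSodin,SanzHuang}.

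Section~\ref{sec:main} contains the precise statements. The uniqueness theorems are proved in Section~\ref{sec:uniqueness}, and the absence of deformations in Section~\ref{sec:rigidity}. Three auxiliary lemmata on layer potentials and equilibrium measures are collected in Section~\ref{sec:layer}.

\section{Main results}\label{sec:main}

For comparison, we first record what the high-frequency limit gives.

\begin{theorem}[{\cite{MajdaTaylor,Melrose} and \cite[Section~3.3]{Gardner}}]\label{thm:old}
Let $K_1$ and $K_2$ be centrally symmetric convex bodies whose boundaries are smooth and positively curved. If $\sigma_{K_1}=\sigma_{K_2}$ on $(0,\infty)\times\Sph$, then $K_2$ is a translate of $K_1$.
\end{theorem}

We say that two obstacles \emph{have the same cross section} if their cross sections agree on some nonempty open subset of $(0,\infty)\times\Sph$. Thus an arbitrarily narrow band of frequencies and an arbitrarily small aperture are allowed.

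Smooth obstacles are parametrized in the usual way. Fix an obstacle $K_*$ with $C^\infty$ boundary $\Gamma$ and outer unit normal $\nu$. Take $\epsilon>0$ so small that $(y,s)\mapsto y+s\nu(y)$ is a diffeomorphism of $\Gamma\times(-\epsilon,\epsilon)$ onto a neighborhood of $\Gamma$, and set
\[
\U=\{h\in C^\infty(\Gamma;\R):\|h\|_\infty<\epsilon\}.
\]
With the $C^\infty$ topology, $\U$ is a metrizable Baire space. For $h\in\U$, let $K_h$ be the obstacle bounded by $\{y+h(y)\nu(y):y\in\Gamma\}$. Our principal result is the following.

\begin{theorem}\label{thm:generic}
There is a countable intersection $\G$ of open dense subsets of $\U$ with the following property. If $h\in\G$ and $K$ is any obstacle with the same cross section as $K_h$, then
\[
K=K_h+a\qquad\text{or}\qquad K=-K_h+a
\]
for some $a\in\R^3$.
\end{theorem}

In the symmetric class there are no exceptions.

\begin{theorem}\label{thm:symmetric}
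Two centrally symmetric obstacles with the same cross section are translates of each other.
\end{theorem}

The next statement holds for all obstacles. A \emph{deformation} is a family of obstacles $(K_s)_{s\in[0,1]}$ with $\partial K_s=\Psi_s(\partial K_0)$, where each $\Psi_s\colon\partial K_0\to\R^3$ is bi-Lipschitz onto its image and $s\mapsto\Psi_s$ is continuous in the Lipschitz norm.

\begin{theorem}\label{thm:rigid}
Let $(K_s)_{s\in[0,1]}$ be a deformation. If every $K_s$ has the same cross section as $K_0$, then every $K_s$ is a translate of $K_0$.
\end{theorem}

Some remarks on the scope of these theorems are in order.
\begin{itemize}
\item In Theorem~\ref{thm:generic} nothing is assumed about the competitor $K$. It may be nonsmooth, far from $K_h$, and of a different topological type.
\item The set $\G$ is described by an explicit condition, given in Proposition~\ref{prop:criterion}: the zeros of $\hat\mu_{K_h}$ on the null cone are simple and form a connected set.
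\item Theorem~\ref{thm:symmetric} removes convexity, smoothness and connectedness from Theorem~\ref{thm:old}. Theorems~\ref{thm:generic} and~\ref{thm:rigid} would be false, already for convex bodies, if cross sections were replaced by shadow areas.
\item We do not prove that \emph{every} obstacle is determined up to a translation and a point reflection, and we know of no counterexample. Our argument leaves open the cases in which the condition of Proposition~\ref{prop:criterion} fails. We give no stability estimate, and sound-hard obstacles are not treated.
\end{itemize}

By Karp's theorem and its extensions \cite{Karp,ColtonKirsch,Ramm}, an obstacle whose full amplitude is rotation invariant is a ball. Theorem~\ref{thm:rigid} gives a version for the total cross section on a frequency band.

\begin{corollary}\label{cor:ball}
Let $K$ be an obstacle and $I\subseteq(0,\infty)$ a nonempty open interval.
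\begin{enumerate}
\item If, for all $k\in I$, the function $\sigma_K(k,\cdot)$ is invariant under the rotations about a fixed axis, then $K$ is invariant under the rotations about a parallel axis.
\item If, for all $k\in I$, the function $\sigma_K(k,\cdot)$ is constant, then $K$ is a ball.
\end{enumerate}
\end{corollary}

\section{Uniqueness}\label{sec:uniqueness}

Here we prove Theorems~\ref{thm:generic} and~\ref{thm:symmetric}. The dot denotes the bilinear product on $\C^3$. We write $e_\xi(x)=e^{i\xi\cdot x}$ and
\[
\cone=\{\xi\in\C^3:\xi\cdot\xi=0\},\qquad \cone^*=\cone\setminus\{0\}.
\]
Then $\cone^*$ is a two-dimensional complex manifold. Its points are the vectors $\alpha+i\beta$ with $\alpha,\beta\in\R^3$, $\alpha\cdot\beta=0$ and $|\alpha|=|\beta|>0$. For $\xi\in\cone$ the function $e_\xi$ is harmonic. For a compactly supported distribution $T$ we set $\hat T(\xi)=\langle T,e_\xi\rangle$, where $\langle\cdot,\cdot\rangle$ is the bilinear duality.

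Let $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$ and $\Phi=\Phi_0$. The \emph{equilibrium measure} $\mu_K$ of an obstacle is the positive measure on $\partial K$ whose potential $U_K=\Phi*\mu_K$ equals $1$ on $K$. We use the following classical facts \cite{Landkof}. Since $\partial K$ is Lipschitz, $U_K$ is continuous on $\R^3$. It is harmonic outside $K$ and vanishes at infinity, and $0<U_K<1$ on the connected set $\R^3\setminus K$. The capacity $c_K=\hat\mu_K(0)$ is positive. The map $K\mapsto\mu_K$ commutes with isometries, and so does the barycenter
\[
b_K=c_K^{-1}\int x\,d\mu_K(x).
\]

All the information that we take from the data is contained in the next proposition.

\begin{proposition}\label{prop:product}
If two obstacles $K_1$ and $K_2$ have the same cross section, then
\begin{equation}\label{eq:product}
\hat\mu_{K_1}(\xi)\,\hat\mu_{K_1}(-\xi)=\hat\mu_{K_2}(\xi)\,\hat\mu_{K_2}(-\xi),\qquad\xi\in\cone.
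\end{equation}
In particular, $c_{K_1}=c_{K_2}$.
\end{proposition}

\begin{proof}
For an obstacle $K$, let $S_k$ be the single layer operator on $\partial K$ and let $\Pi_K\subseteq\C\setminus\{0\}$ be the discrete set given by Lemma~\ref{lem:layer}. For $k\in\C\setminus\Pi_K$ and $\xi\in\C^3$ define
\[
a(k,\xi,\theta)=\langle S_k^{-1}e_\xi,e_{-k\theta}\rangle,\qquad
\Sigma_K(k,\xi)=\frac1{16\pi^2}\int_{\Sph}a(k,\xi,\theta)\,a(-k,-\xi,\theta)\,d\theta.
\]
The function $\Sigma_K$ is holomorphic on $(\C\setminus\Pi_K)\times\C^3$. For real $k$ and $\xi$ we have $\overline{S_k\varphi}=S_{-k}\bar\varphi$, and so $\overline{a(k,\xi,\theta)}=a(-k,-\xi,\theta)$. Therefore \eqref{eq:amplitude} gives
\begin{equation}\label{eq:sigmaSigma}
\sigma_K(k,\omega)=\Sigma_K(k,k\omega),\qquad k\in(0,\infty)\setminus\Pi_K,\quad\omega\in\Sph.
\end{equation}
Since $S_0$ is symmetric and $S_0^{-1}1=\mu_K$, we have $a(0,\xi,\theta)=\hat\mu_K(\xi)$. Hence
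\begin{equation}\label{eq:Sigma0}
\Sigma_K(0,\xi)=\frac1{4\pi}\,\hat\mu_K(\xi)\,\hat\mu_K(-\xi),\qquad\xi\in\C^3.
\end{equation}

Set $D=\Sigma_{K_1}-\Sigma_{K_2}$ and $\Pi=\Pi_{K_1}\cup\Pi_{K_2}$. By \eqref{eq:sigmaSigma}, $D(k,k\omega)=0$ for $k$ in an interval and $\omega$ in an open subset of $\Sph$. This function is real analytic in $\omega\in\Sph$ and holomorphic in $k$ on the connected set $\C\setminus\Pi$. Thus
\begin{equation}\label{eq:D}
D(k,k\omega)=0,\qquad k\in\C\setminus\Pi,\quad\omega\in\Sph.
\end{equation}

Take $\xi\in\cone^*$ and write $\xi=\rho(p+iq)$, with $\rho>0$ and $p,q\in\R^3$ orthonormal. Put
\[
\omega(t)=p\cos t+q\sin t=\tfrac12e^{-it}(p+iq)+\tfrac12e^{it}(p-iq).
\]
Let $k>0$ be small, so that $k\notin\Pi$. The entire function $t\mapsto D(k,k\omega(t))$ vanishes for real $t$ by \eqref{eq:D}, hence for all $t\in\C$. Choosing $e^{-it}=2\rho/k$, we find
\[
D\Bigl(k,\ \xi+\frac{k^2}{4\rho}(p-iq)\Bigr)=0.
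\]
Letting $k\to0$ gives $D(0,\xi)=0$, and the case $\xi=0$ follows by continuity. In view of \eqref{eq:Sigma0}, this is \eqref{eq:product}.
\end{proof}

We next observe that the values of $\hat\mu_K$ on the cone determine $K$, and that its zeros alone almost do.

\begin{lemma}\label{lem:potential}
If $\hat\mu_{K_1}=\hat\mu_{K_2}$ on $\cone$, then $K_1=K_2$.
\end{lemma}

\begin{proof}
Write $x=(x',x_3)$. For $x_3>y_3$, the Fourier transform in $x'$ gives
\[
\Phi(x-y)=\frac1{8\pi^2}\int_{\R^2}e^{i\eta\cdot(y'-x')-|\eta|(x_3-y_3)}\,\frac{d\eta}{|\eta|}.
\]
Integrating against $\mu_K$, we obtain for large $x_3$
\begin{equation}\label{eq:weyl}
U_K(x)=\frac1{8\pi^2}\int_{\R^2}e^{-i\eta\cdot x'-|\eta|x_3}\,\hat\mu_K(\eta,-i|\eta|)\,\frac{d\eta}{|\eta|}.
\end{equation}
As $(\eta,-i|\eta|)\in\cone$, the potentials $U_{K_1}$ and $U_{K_2}$ agree on a half-space. By analyticity and continuity they agree on $\overline G$, where $G$ is the unbounded component of $\R^3\setminus(K_1\cup K_2)$.

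Every point of $\partial G$ lies in $K_1$ or in $K_2$, so both potentials equal $1$ there. Since $U_{K_j}<1$ outside $K_j$, it follows that $\partial G\subseteq K_j$ for $j=1,2$. Hence $G$ is open and closed in the connected set $\R^3\setminus K_j$, and $\R^3\setminus K_1=G=\R^3\setminus K_2$.
\end{proof}

\begin{lemma}\label{lem:zeros}
Suppose that $c_{K_1}=c_{K_2}$ and that, for every $\xi\in\cone^*$, the entire functions $\tau\mapsto\hat\mu_{K_j}(\tau\xi)$, $j=1,2$, have the same zeros with the same multiplicities. Then $K_2$ is a translate of $K_1$.
\end{lemma}

\begin{proof}
A translation multiplies $\hat\mu_K$ by an exponential, so we may assume that $b_{K_1}=b_{K_2}=0$. Fix $\xi\in\cone^*$. The two functions are of exponential type, and by Hadamard's factorization theorem their quotient is $e^{\gamma_0+\gamma_1\tau}$ for some $\gamma_0,\gamma_1\in\C$. Both are of the form $c_{K_1}+O(\tau^2)$ near $0$, so the quotient is $1$. Thus $\hat\mu_{K_1}=\hat\mu_{K_2}$ on $\cone$, and Lemma~\ref{lem:potential} applies.
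\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Translate both obstacles so that $K_j=-K_j$. Then $\hat\mu_{K_j}$ is even, and \eqref{eq:product} reads $\hat\mu_{K_1}^2=\hat\mu_{K_2}^2$ on $\cone$. On each complex line through the origin contained in $\cone$, the two transforms are entire and take the same nonzero value at $0$. They therefore coincide, and $K_1=K_2$ by Lemma~\ref{lem:potential}.
\end{proof}

For a holomorphic function $F$ on $\cone^*$ we write
\[
\Reg F=\{\xi\in\cone^*:F(\xi)=0,\ dF(\xi)\ne0\},
\]
where $dF$ is the differential on the manifold $\cone^*$. This set is a smooth complex curve. The empty set is regarded as connected.

\begin{proposition}\label{prop:criterion}
Let $K_1$ be an obstacle. Suppose that every zero of $\hat\mu_{K_1}$ in $\cone^*$ belongs to $\Reg\hat\mu_{K_1}$, and that this set is connected. Then every obstacle $K_2$ with the same cross section is a translate of $K_1$ or of $-K_1$.
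\end{proposition}

\begin{proof}
Let $f=\hat\mu_{K_1}$, $g=\hat\mu_{K_2}$ and $Z=\Reg f$. By \eqref{eq:product}, $g(\xi)g(-\xi)=0$ on $Z$. Since $Z$ is a connected Riemann surface, one of the two factors vanishes identically on it. Replacing $K_2$ by $-K_2$ if necessary, we may assume that $g=0$ on $Z$.

The function $f$ is a local coordinate near each of its zeros, so $w=g/f$ extends holomorphically to $\cone^*$. By \eqref{eq:product}, $w(\xi)w(-\xi)=1$ wherever $f(\xi)f(-\xi)\neq0$. This set is dense because $f(0)\neq0$. Hence $w$ has no zeros, and Lemma~\ref{lem:zeros} applies.
\end{proof}

It remains to show that the hypothesis of Proposition~\ref{prop:criterion} is generic. For $R\in\N$ consider the compact set
\[
M_R=\{\xi\in\cone:1/R\le|\xi|\le R\}.
\]
We say that a holomorphic function $F$ on $\cone^*$ has \emph{property} $(P_R)$ if its zeros in $M_R$ lie in a single connected subset of $\Reg F$. This property is not affected when $F$ is multiplied by a holomorphic function without zeros. If it holds for all $R$, then every zero of $F$ lies in $\Reg F$, and $\Reg F$ is connected.

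We need the following form of Milnor's theorem; see \cite[Theorems~5.11 and~6.5]{Milnor} and \cite[Chapter~5]{Looijenga}. \emph{Let $F$ be holomorphic near $0\in\C^2$, with $F(0)=0$ and with an isolated critical point at $0$. If $B$ is a sufficiently small open ball centered at $0$, then for all sufficiently small $c\ne0$ the set $F^{-1}(c)\cap B$ is connected and contains no critical point of $F$.}

\begin{lemma}\label{lem:link}
Let $F_n$ and $F$ be holomorphic on $\cone^*$, with $F_n\to F$ locally uniformly. Let $Y\subseteq F^{-1}(0)$ be a connected set containing $F^{-1}(0)\cap M_R$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $Y\subseteq\Reg F$;
\item[(b)] each point of $Y$ is a regular point or an isolated critical point of $F$, and $F_n=F+c_n$ with constants $c_n\ne0$.
\end{enumerate}
Then $F_n$ has property $(P_R)$ for all large $n$.
\end{lemma}

\begin{proof}
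Every $p\in Y$ has an open neighborhood $B_p$ such that, for large $n$, the set $F_n^{-1}(0)\cap B_p$ is a connected subset of $\Reg F_n$. At a regular point, take local coordinates in which $F$ is the first coordinate, and let $B_p$ be a small bidisc. By Rouch\'e's theorem, $F_n^{-1}(0)\cap B_p$ is then a holomorphic graph of simple zeros over a disc. At a critical point, use Milnor's theorem.

Finitely many of the sets $B_p$ cover $F^{-1}(0)\cap M_R$. Call two of the sets $B_p$ adjacent if they have a common point in $Y$. As $Y$ is connected, the finite cover can be enlarged to a finite family $\mathcal B$ whose adjacency graph is connected.

By Hurwitz's theorem, the intersection of two adjacent members of $\mathcal B$ contains a zero of $F_n$ for large $n$. Hence $F_n^{-1}(0)\cap\bigcup\mathcal B$ is a connected subset of $\Reg F_n$. Finally, $F$ has no zeros on the compact set $M_R\setminus\bigcup\mathcal B$, and for large $n$ neither has $F_n$.
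\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Set
\[
\G_R=\{h\in\U:\hat\mu_{K_h}\text{ has property }(P_R)\},\qquad\G=\bigcap_{R\in\N}\G_R.
\]
For $h\in\G$ the conclusion follows from Proposition~\ref{prop:criterion}. We must prove that each $\G_R$ is open and dense.

Suppose that $h_n\to h\in\G_R$. Lemma~\ref{lem:continuity}, applied to the maps $y+h(y)\nu(y)\mapsto y+h_n(y)\nu(y)$, shows that $\hat\mu_{K_{h_n}}\to\hat\mu_{K_h}$ locally uniformly. By Lemma~\ref{lem:link}(a), $h_n\in\G_R$ for large $n$. Thus $\G_R$ is open.

To prove density, let $\mathcal V\subseteq\U$ be a neighborhood of some $h_0\in\U$, and write $K=K_{h_0}$. Let $t$, $E$ and $\delta$ be given by Lemma~\ref{lem:realization}. By that lemma, it suffices to find a real distribution $T$, supported in $K$, such that
\begin{equation}\label{eq:goal}
\sup_E|\Phi*T-U_K|<\delta\qquad\text{and}\qquad\hat T\text{ has property }(P_R).
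\end{equation}
Fix $a\in K$ and put $f(\xi)=e^{-ia\cdot\xi}\hat\mu_K(\xi)$. We take
\[
T=\prod_{j=1}^m(1-v_j\cdot\nabla)\,(\mu_K+c\,\delta_a)+c'\delta_a,
\]
with $c,c'\in\R$ and $v_j\in\R^3$, where $\delta_a$ is the Dirac mass at $a$. Then
\begin{equation}\label{eq:That}
e^{-ia\cdot\xi}\,\hat T(\xi)=F(\xi)+c',\qquad F(\xi)=(f(\xi)+c)\prod_{j=1}^m(1+iv_j\cdot\xi).
\end{equation}
The parameters are chosen in this order: first $c$, which determines $m$, then the $v_j$, and finally $c'$. Each can be taken arbitrarily small once the previous ones are fixed. Since $E$ is compact and disjoint from $K$, this guarantees the first condition in \eqref{eq:goal}.

\textit{Step 1: making the zeros simple.} The critical set of $f$ in $\cone^*$ is analytic, hence a countable union of connected complex submanifolds, and $f$ is constant on each of them. So $f$ has countably many critical values. Choose a small real $c$ such that $-c$ is not one of them and $f(0)+c\ne0$.

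The set $Z=\{\xi\in\cone:f(\xi)+c=0\}$ then equals $\Reg(f+c)$, and it is closed in $\C^3$. Only finitely many of its components, say $Z_1,\dots,Z_m$, meet $M_R$. Each $Z_j$ is unbounded, because $\C^3$ contains no compact complex curve.

\textit{Step 2: joining the components by conics.} For $v\in\R^3\setminus\{0\}$ let
\[
L_v=\{\xi\in\cone:1+iv\cdot\xi=0\}=\{\xi\in\cone:v\cdot\xi=i\}.
\]
After a rotation, $L_v$ is given by $\xi_3=i/|v|$ and $\xi_1^2+\xi_2^2=1/|v|^2$, so it is connected. The differential of $v\cdot\xi$ does not vanish on $L_v$, since its value on the radial tangent vector $\xi$ is $i$.

If $v$ and $v'$ are not parallel, the equations $v\cdot\xi=v'\cdot\xi=i$ define a complex line with real direction $v\times v'$. On this line $\xi\cdot\xi$ is a polynomial of degree exactly two. Hence $L_v\cap L_{v'}$ is finite and nonempty.

For each $j$ pick a point $\xi_j=\alpha_j+i\beta_j\in Z_j$ with $|\beta_j|$ large, and a real unit vector $n_j$ orthogonal to $\alpha_j$ and $\beta_j$. Set
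\[
v_j=\frac{\beta_j}{|\beta_j|^2}+s_jn_j,\qquad s_j\in\R.
\]
Then $v_j\cdot\xi_j=i$, so $\xi_j\in L_{v_j}$. The tangent plane of $\cone^*$ at $\xi_j$ is spanned by $\xi_j$ and $n_j$, and the tangent line of $L_{v_j}$ is spanned by $n_j+is_j\xi_j$. Both this line and the direction of $v_j$ depend injectively on $s_j$. We can therefore choose small numbers $s_j$ such that $L_{v_j}$ is transversal to $Z$ at $\xi_j$ and no two of the $v_j$ are parallel. In particular $L_{v_j}\not\subseteq Z$, and so $L_{v_j}\cap Z$ is discrete.

The zero set of the function $F$ in \eqref{eq:That} is $Z\cup L_{v_1}\cup\dots\cup L_{v_m}$. Its subset
\[
Y=\bigcup_{j=1}^m\,(Z_j\cup L_{v_j})
\]
is connected, since $Z_j$ meets $L_{v_j}$ and any two of the conics meet. It contains all the zeros of $F$ in $M_R$.

\textit{Step 3: smoothing the crossings.} A zero of $F$ is critical only if it lies on at least two of the curves $Z,L_{v_1},\dots,L_{v_m}$, and such points form a discrete set. Near any point, the critical set of $F$ has finitely many irreducible branches, on each of which $F$ is constant. Hence all critical points close to a zero of $F$ are zeros themselves, and the critical points on $Y$ are isolated.

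By Lemma~\ref{lem:link}(b), $F+c'$ has property $(P_R)$ for some arbitrarily small real $c'\ne0$. By \eqref{eq:That}, so has $\hat T$. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark*}
Proposition~\ref{prop:criterion} also gives explicit examples. Fix $v\neq0$. For small $t>0$, the equation $\Phi-v\cdot\nabla\Phi=t$ defines a large, almost spherical surface. As at the end of the proof of Lemma~\ref{lem:realization}, the obstacle $K$ that it bounds satisfies $\hat\mu_K(\xi)=t^{-1}(1+iv\cdot\xi)$ on $\cone$. The zero set is the conic $L_v$, so $K$ is determined by its cross section up to a translation and a point reflection. It is not centrally symmetric, because $L_v\ne-L_v$.
\end{remark*}

\section{Rigidity}\label{sec:rigidity}

Identity \eqref{eq:product} leaves only a discrete freedom, namely that of moving a zero from $\xi$ to $-\xi$. This cannot happen along a continuous family.

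\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix $\xi\in\cone^*$ and set $F_s(\tau)=\hat\mu_{K_s}(\tau\xi)$. By Lemma~\ref{lem:continuity}, applied to the maps $\Psi_s\circ\Psi_{s_0}^{-1}$ as $s\to s_0$, the function $F_s$ depends continuously on $s$, locally uniformly in $\tau$. By Proposition~\ref{prop:product}, $c_{K_s}=c_{K_0}$ and
\[
F_s(\tau)F_s(-\tau)=F_0(\tau)F_0(-\tau),\qquad\tau\in\C.
\]
The right-hand side does not vanish at $0$. Its zeros thus form a discrete set $\Lambda$, which contains the zeros of every $F_s$.

Given $\tau_0\in\Lambda$, take a closed disc centered at $\tau_0$ that contains no other point of $\Lambda$, and let $\gamma$ be its boundary. The order of vanishing of $F_s$ at $\tau_0$ is
\[
\frac1{2\pi i}\int_\gamma\frac{F_s'(\tau)}{F_s(\tau)}\,d\tau.
\]
This integer is continuous in $s$, hence constant. So $F_s$ and $F_0$ have the same zeros with the same multiplicities, and Lemma~\ref{lem:zeros} completes the proof.
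\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
Translate $K$ so that $b_K=0$. For (1), let $Q_s$ be the rotation by the angle $2\pi s$ about the given axis through the origin. For $k\in I$ we have
\[
\sigma_{Q_sK}(k,\omega)=\sigma_K(k,Q_s^{-1}\omega)=\sigma_K(k,\omega).
\]
Theorem~\ref{thm:rigid} yields $Q_sK=K+a_s$ for some $a_s\in\R^3$. Comparing barycenters gives $a_s=0$.

In case (2) this holds for every axis, so $K$ is invariant under all rotations about the origin. Its complement is then a connected, rotation invariant neighborhood of infinity, and $K$ is a ball.
\end{proof}

\section{Layer potentials and equilibrium measures}\label{sec:layer}

We now supply the three lemmata used above. The first one is standard. For $k\in\C$, the single layer operator of an obstacle $K$ is
\[
S_k\colon H^{-1/2}(\partial K)\to H^{1/2}(\partial K),\qquad S_k\varphi=(\Phi_k*\varphi)|_{\partial K},
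\]
where $\varphi$ is regarded as an element of $H^{-1}(\R^3)$ supported in $\partial K$.

\begin{lemma}\label{lem:layer}
There is a closed discrete set $\Pi_K=-\Pi_K\subseteq\C$, not containing $0$, such that $S_k^{-1}$ exists and is holomorphic on $\C\setminus\Pi_K$. The operator $S_0$ is symmetric and $S_0^{-1}1=\mu_K$. For $k\in(0,\infty)\setminus\Pi_K$,
\begin{equation}\label{eq:amplitude}
A_K(k,\theta,\omega)=-\frac1{4\pi}\langle S_k^{-1}e_{k\omega},e_{-k\theta}\rangle.
\end{equation}
\end{lemma}

\begin{proof}
The map $k\mapsto\Phi_k$ is entire with values in $L^1_{\rm loc}(\R^3)$. Together with elliptic regularity, this shows that $\varphi\mapsto\Phi_k*\varphi$ is an entire family of continuous operators from $H^{-1/2}(\partial K)$ to $H^1_{\rm loc}(\R^3)$. Hence $S_k$ is entire in $k$. Since
\[
-\Delta\bigl((\Phi_k-\Phi_0)*\varphi\bigr)=k^2\,\Phi_k*\varphi\in H^1_{\rm loc}(\R^3),
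\]
the difference $(\Phi_k-\Phi_0)*\varphi$ lies in $H^3_{\rm loc}(\R^3)$, and $S_k-S_0$ is compact.

The operator $S_0$ is symmetric and coercive, hence invertible \cite[Chapter~8]{McLean}. By the analytic Fredholm theorem, $S_k$ is invertible outside a closed discrete set, and we let $\Pi_K$ be the union of this set and its negative.

The function $\Phi*S_0^{-1}1$ is harmonic off $\partial K$, has trace $1$ and vanishes at infinity. It therefore equals $U_K$, and $S_0^{-1}1=\mu_K$. For $k\in(0,\infty)\setminus\Pi_K$, the function $e_{k\omega}-\Phi_k*S_k^{-1}e_{k\omega}$ solves \eqref{eq:helm} with the radiation condition. Formula \eqref{eq:amplitude} follows from the expansion
\[
\Phi_k(r\theta-y)=\frac{e^{ikr}}{4\pi r}\,e^{-ik\theta\cdot y}+O(r^{-2}).\qedhere
\]
\end{proof}

The second lemma concerns the dependence of $\mu_K$ on the obstacle.

\begin{lemma}\label{lem:continuity}
Let $K$ and $K_n$ be obstacles, and let $\Psi_n\colon\partial K\to\partial K_n$ be bijections such that $\Psi_n-\operatorname{id}\to0$ in the Lipschitz norm. Then $\hat\mu_{K_n}\to\hat\mu_K$ locally uniformly on $\C^3$.
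\end{lemma}

\begin{proof}
Recall that $\lambda_K=\mu_K/c_K$ is the unique minimizer of the energy
\[
J(\lambda)=\iint\Phi(x-y)\,d\lambda(x)\,d\lambda(y)
\]
among probability measures on $\partial K$, and that $J(\lambda_K)=1/c_K$ \cite[Chapter~II]{Landkof}. If $\ell_n<1$ is the Lipschitz constant of $\Psi_n-\operatorname{id}$, then
\[
(1+\ell_n)^{-1}J(\lambda)\le J\bigl((\Psi_n)_*\lambda\bigr)\le(1-\ell_n)^{-1}J(\lambda)
\]
for every probability measure $\lambda$ on $\partial K$. Consequently $c_{K_n}\to c_K$, and the measures $(\Psi_n^{-1})_*\lambda_{K_n}$ form a minimizing sequence for $J$ on $\partial K$. By weak compactness, lower semicontinuity of $J$ and uniqueness, they converge weakly to $\lambda_K$.

Since $\Psi_n\to\operatorname{id}$ uniformly, $\mu_{K_n}\to\mu_K$ weakly, with supports in a fixed ball. The transforms thus converge pointwise and are locally uniformly bounded, which proves the claim.
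\end{proof}

The last lemma turns a small perturbation of the charge distribution into a small perturbation of the obstacle.

\begin{lemma}\label{lem:realization}
Let $\mathcal V\subseteq\U$ be a neighborhood of $h_0\in\U$, and let $K=K_{h_0}$. There exist $t\in(0,1)$, a compact set $E\subseteq\R^3\setminus K$ and $\delta>0$ with the following property. For every real distribution $T$ supported in $K$ with
\[
\sup_E|\Phi*T-U_K|<\delta
\]
there is $h\in\mathcal V$ such that $\hat\mu_{K_h}=t^{-1}\hat T$ on $\cone$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal V$ is open. The potential $U_K$ is smooth up to $\partial K$ from outside, and its outer normal derivative is negative by Hopf's lemma. The lines $s\mapsto y+s\nu(y)$ leave $K$ transversally at $s=h_0(y)$. Hence there is $s_0>0$ such that
\[
\partial_s\bigl[U_K(y+s\nu(y))\bigr]<0,\qquad y\in\Gamma,\quad h_0(y)\le s\le h_0(y)+s_0.
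\]
By the implicit function theorem, for $t<1$ close to $1$ the equation
\[
U_K(y+h_t(y)\nu(y))=t
\]
has a smooth solution with $h_0<h_t<h_0+s_0$, and $h_t\to h_0$ in $C^\infty(\Gamma)$ as $t\to1$. Fix such a $t$ with $h_t\in\mathcal V$, and let $E$ be a compact neighborhood of $\partial K_{h_t}$ disjoint from $K$.

The function $V=\Phi*T$ is real valued and harmonic outside $K$. By interior estimates, any fixed number of derivatives of $V-U_K$ are $O(\delta)$ near $\partial K_{h_t}$. If $\delta$ is small enough, the implicit function theorem provides $h\in\mathcal V$, close to $h_t$ and with $h>h_0$, such that $V=t$ on $\partial K_h$.

Now $K$ lies in the interior of $K_h$. So $V/t$ is harmonic outside $K_h$, equals $1$ on $\partial K_h$ and vanishes at infinity. By the maximum principle it coincides with $U_{K_h}$ outside $K_h$. The distribution $w=U_{K_h}-V/t$ therefore has compact support, and $-\Delta w=\mu_{K_h}-T/t$. For $\xi\in\cone$ we conclude that
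\[
\hat\mu_{K_h}(\xi)-t^{-1}\hat T(\xi)=-\langle w,\Delta e_\xi\rangle=0.\qedhere
\]
\end{proof}

\end{document}
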